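\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVec}{\mathrm{sVec}}
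\newcommand{\Ver}{\mathrm{Ver}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\FPdim}{FPdim}

\begin{document}

\title[Separability and a Maschke Condition]{Separability, M\"uger Centers and a Maschke Condition for Fusion Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An algebra in a fusion category is semisimple if its category of modules is, and separable if its multiplication splits as a bimodule map. The two notions agree when the global dimension of the category is nonzero, and Heng and Stroi\'nski have asked whether this condition is necessary. We show that it is not necessary in any odd characteristic. We also prove that a braided fusion category is always separable, in a relative sense, over its M\"uger center. This leads to a complete description of the braided fusion categories in which the two notions agree: the M\"uger center either has nonzero dimension, or is the product of such a category with the even part of the Verlinde category. In particular, the condition is necessary for braided categories in characteristics $2$ and $3$.
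\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

Over an algebraically closed field, a finite-dimensional semisimple algebra is separable. The same is true of algebras in a fusion category of characteristic zero, by the theorem of Etingof, Nikshych and Ostrik that dual categories are semisimple \cite{ENO}. In characteristic $p$ it may fail. For example, the group algebra of $\Z/p$ is a semisimple algebra in the category of $\Z/p$-graded vector spaces, since its graded modules are free, but it is not separable.

Douglas, Schommer-Pries and Snyder call a fusion category separable if its Drinfeld center is semisimple. They show that this happens exactly when the global dimension is nonzero, and that semisimple algebras in such a category are separable \cite[2.5, 2.6]{DSS}. Recently Heng and Stroi\'nski have extended Gabriel's theory of quivers and species to algebras in fusion categories \cite{HS}. They point out that much of their theory needs only the agreement of semisimple and separable algebras, and they leave open whether this agreement forces the category to be separable.

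In Section~3 we answer their question in the negative in every odd characteristic. For $p \geq 5$ the example is the even part of the Verlinde category, and for $p = 3$ it is a reduction of the even part of the $E_6$ subfactor. In the other sections we show that among braided categories the Verlinde category accounts for all examples. Section~2 provides a transfer theorem from a subcategory, modelled on Higman's criterion for relative projectivity \cite{Hig}. In Section~4 we see that this theorem applies to the M\"uger center of any braided fusion category, and in Section~5 we treat symmetric categories by means of Ostrik's fiber functor \cite{O}. We do not know whether there is an example in characteristic $2$; by our results it could not be braided.

In this paper $k$ is an algebraically closed field of characteristic $p > 0$, and $\cC$ is a fusion category over $k$. Our terminology is that of \cite{EGNO}. Module categories are finite, we suppress associativity constraints, and we denote an identity morphism by its object. The left dual of $X$ is $X^*$, with evaluation $\ev_X : X^* \ot X \to \one$. The category $\cC^{\op}$ is $\cC$ with the reversed tensor product. The global dimension $\dim \cC \in k$ is the sum of the squared norms $|X|^2$ of the simple objects. Thus $\cC$ is \textit{separable} if the center $\cZ(\cC)$ is semisimple, equivalently if $\dim \cC \neq 0$ \cite[Theorem 2.6.7]{DSS}.

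An algebra $A$ in $\cC$ is \textit{semisimple} if the category $\cC_A$ of right $A$-modules is semisimple. It is \textit{separable} if the multiplication $\mu : A \ot A \to A$ splits as an $A$-$A$-bimodule map. Free modules and free bimodules are projective, because $\cC$ is semisimple. A separable algebra is therefore semisimple, each module $M$ being a summand of $M \ot A$.

Every semisimple left $\cC$-module category $\cM$ has the form $\cC_A$. If $\cM$ is indecomposable and $m$ is any simple object, we may take for $A$ the internal endomorphism algebra of $m$, whose underlying object is
\begin{equation}
\label{eq: internal end}
A = \bigoplus_{X \ \mathrm{simple}} [X \ot m : m]\, X .
\end{equation}
The category $\Fun_{\cC}(\cM,\cM)$ of module endofunctors is equivalent to that of $A$-$A$-bimodules, with $\id_{\cM}$ corresponding to $A$ \cite[7.10, 7.11]{EGNO}. We recall the following from \cite[2.5]{DSS}.

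\begin{lemma}
\label{lem-sep}
For a semisimple module category $\cM = \cC_A$, the following are equivalent:
\begin{enumerate}
\item $A$ is separable;
\item $\Fun_{\cC}(\cM,\cM)$ is semisimple;
\item $\id_{\cM}$ is projective in $\Fun_{\cC}(\cM,\cM)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $A$ is separable, every bimodule $P \cong A \ot_A P \ot_A A$ is a summand of the projective bimodule $A \ot P \ot A$. So (1) implies (2), which implies (3). If $A$ is a projective bimodule, the epimorphism $\mu$ splits.
\end{proof}

In this case we say that $\cM$ is separable over $\cC$. Let us call $\cC$ a \textit{Maschke category} if every semisimple algebra in $\cC$ is separable. Since finite products of separable algebras are separable, it is the same to ask that every indecomposable semisimple module category be separable over $\cC$. The question in \cite{HS} is whether a Maschke category must be separable.

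We will also use the theorem of Coulembier, Stroi\'nski and Tubbenhauer \cite{CST} that an algebra in a finite tensor category is exact if and only if it is a finite product of simple algebras. In a fusion category, exact means semisimple. So a semisimple algebra has no nonzero nilpotent ideals. Moreover, an algebra $A$ in a fusion subcategory $\cD \subseteq \cC$ is semisimple in $\cD$ if and only if it is semisimple in $\cC$, since it has the same ideals in both. The same holds for separability, because $\cD$ is full. We obtain:

\begin{lemma}
\label{lem-sub}
A fusion subcategory of a Maschke category is a Maschke category.
\end{lemma}

\section{Separability over a subcategory}

Let $\cD$ be a fusion subcategory of $\cC$, and $\cN$ a semisimple $\cC$-bimodule category. Denote by $\cZ_{\cD}(\cN)$ the abelian category of pairs $(N,\sigma)$, where $N \in \cN$ and $\sigma_X : N \ot X \to X \ot N$ is an isomorphism, natural in $X \in \cD$, such that
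$$ \sigma_{X \ot Y} = (X \ot \sigma_Y)(\sigma_X \ot Y). $$
This is the category of modules over the exact monad
$$ T_{\cD}(N) = \int^{X \in \cD} X^* \ot N \ot X , $$
the coend being the direct sum over the simple objects of $\cD$ (cf.\ \cite{DS, BV}). The action corresponding to $\sigma$ has the components
\begin{equation}
\label{eq: action}
\rho_X = (\ev_X \ot N)(X^* \ot \sigma_X) : \ X^* \ot N \ot X \longrightarrow N ,
\end{equation}
and the multiplication of the monad comes from $Y^* \ot X^* = (X \ot Y)^*$.

Two cases concern us. For $\cN = \cC$ we have $\cZ_{\cC}(\cC) = \cZ(\cC)$. For a semisimple $\cC$-module category $\cM$, let $\cN = \Fun(\cM,\cM)$ be the category of linear endofunctors, with
$$ (X \ot K \ot Y)(m) = X \ot K(Y \ot m). $$
Here $\sigma$ is just a module functor structure on $K$, so that $\cZ_{\cD}(\cN) = \Fun_{\cD}(\cM,\cM)$.

The restriction functor $\cZ_{\cC}(\cN) \to \cZ_{\cD}(\cN)$ is exact. Its left adjoint $\Ind_{\cD}^{\cC}$ therefore preserves projective objects. It is given by the coequalizer
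\begin{equation}
\label{eq: ind}
T_{\cC} T_{\cD}(N) \rightrightarrows T_{\cC}(N) \longrightarrow \Ind_{\cD}^{\cC}(N)
\end{equation}
of $T_{\cC}(\rho)$ and the multiplication. Applying this to the unit object of $\cN = \cC$, we obtain an object $L = \Ind_{\cD}^{\cC}(\one)$ of $\cZ(\cC)$ with the counit epimorphism $\eps : L \to \one$. We say that $\cC$ is a \textit{separable extension} of $\cD$ if $\eps$ splits in $\cZ(\cC)$.

When $\cD = \Vect$, the category $\cZ_{\cD}(\cC) = \cC$ is semisimple and $L = T_{\cC}(\one)$ is projective. So $\cC$ is a separable extension of $\Vect$ if and only if $\one$ is projective in $\cZ(\cC)$, that is, if and only if $\cC$ is separable. In this case the next theorem is the result of \cite{DSS} that separable categories are Maschke categories.

\begin{theorem}
\label{th-transfer}
Suppose $\cC$ is a separable extension of $\cD$. If a semisimple $\cC$-module category $\cM$ is separable over $\cD$, then it is separable over $\cC$. In particular, if $\cD$ is a Maschke category, so is $\cC$.
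\end{theorem}
\begin{proof}
The functor $\Phi : \cC \to \Fun(\cM,\cM)$ given by $\Phi(X) = X \ot -$ is an exact $\cC$-bimodule functor with $\Phi(\one) = \id_{\cM}$. It commutes with the monads $T_{\cC}$ and $T_{\cD}$ and with the coequalizer (\ref{eq: ind}). Thus it induces a functor $\cZ(\cC) \to \Fun_{\cC}(\cM,\cM)$ with
$$ \Phi(L) \cong \Ind_{\cD}^{\cC}(\id_{\cM}). $$
By hypothesis $\id_{\cM}$ is projective in $\Fun_{\cD}(\cM,\cM)$, so $\Phi(L)$ is projective in $\Fun_{\cC}(\cM,\cM)$. Since $\eps$ splits, $\id_{\cM}$ is a direct summand of $\Phi(L)$. Now apply Lemma~\ref{lem-sep}.
\end{proof}

\begin{lemma}
\label{lem-tower}
\begin{enumerate}
\item If $\cC$ is a separable extension of a separable category $\cD$, then $\cC$ is separable.
\item If $\cB$ is separable and $\cD$ is any fusion category, then $\cB \boxtimes \cD$ is a separable extension of $\cD$.
\end{enumerate}
\end{lemma}
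\begin{proof}
(1) The unit object is a summand of $T_{\cD}(\one)$ in $\cZ(\cD)$, hence also in $\cZ_{\cD}(\cC)$, where $T_{\cD}(\one)$ is projective. Then $L = \Ind_{\cD}^{\cC}(\one)$ is projective in $\cZ(\cC)$, and so is its summand $\one$.

(2) We have $T_{\cB \boxtimes \cD} = T_{\cB} \boxtimes T_{\cD}$, and the coequalizer of $T_{\cD}T_{\cD}(\one) \rightrightarrows T_{\cD}(\one)$ is $\one$. It follows that $\eps$ is the image of the split epimorphism $T_{\cB}(\one) \to \one$ under the functor $- \boxtimes \one : \cZ(\cB) \to \cZ(\cB \boxtimes \cD)$.
\end{proof}

We end this section by noting that the Maschke condition does detect separability if it is placed on the enveloping category.

\begin{prop}
\label{prop-env}
A fusion category $\cC$ is separable if and only if $\cC \boxtimes \cC^{\op}$ is a Maschke category. Consequently, a fusion subcategory of a separable category is separable.
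\end{prop}
\begin{proof}
($\Rightarrow$) The category $\cC \boxtimes \cC^{\op}$ has dimension $(\dim \cC)^2 \neq 0$.

($\Leftarrow$) The category $\cC$ is a semisimple module category over $\cC \boxtimes \cC^{\op}$, and its category of module endofunctors is $\cZ(\cC)$. This is semisimple by Lemma~\ref{lem-sep}.

The last statement now follows from Lemma~\ref{lem-sub}.
\end{proof}

\section{Maschke categories of dimension zero}

In this section we give a Maschke category which is not separable for each odd prime $p$. In both constructions the fusion rules leave room for very few module categories.

\subsection*{The Verlinde category \cite{O}}
The category $\Ver_p$ is the quotient of the category of tilting $SL_2$-modules by the negligible morphisms. It is a symmetric fusion category with self-dual simple objects $\one = L_1, L_2, \ldots, L_{p-1}$, where $L_i$ has dimension $i \in k$. We have $\Ver_2 = \Vect$ and $\Ver_3 = \sVec$. For $p \geq 5$, with $L_0 = L_p = 0$,
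$$ L_2 \ot L_i \cong L_{i-1} \oplus L_{i+1}, \qquad L_{p-1} \ot L_i \cong L_{p-i}. $$
The $L_i$ with $i$ odd span a fusion subcategory $\cV = \Ver_p^+$, while $L_1$ and $L_{p-1}$ span a copy of $\sVec$. Moreover $\Ver_p = \cV \boxtimes \sVec$, and its only fusion subcategories are $\Vect$, $\sVec$, $\cV$ and $\Ver_p$.

The argument below is the familiar ADET analysis of module categories for $SL_2$, for which see \cite{EK, EO}.

\begin{theorem}
\label{th-verlinde}
For $p \geq 5$, the category $\cV$ is a Maschke category and is not separable.
\end{theorem}
\begin{proof}
First,
$$ \dim \cV = 1^2 + 3^2 + \cdots + (p-2)^2 = \frac{p(p-1)(p-2)}{6} = 0 \quad \mbox{in } k . $$

Put $X = L_{p-2}$. Then $X \ot L_i \cong L_{p-i+1} \oplus L_{p-i-1}$. So $X$ acts on the Grothendieck ring $K(\cV)$ by the adjacency matrix of the path $L_1, L_{p-2}, L_3, L_{p-4}, \ldots$ with a loop at its last vertex. This is the tadpole graph $T_n$ with $n = (p-1)/2$. In particular $X$ generates the ring $K(\cV)$, and its eigenvalues are the numbers
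\begin{equation}
\label{eq: eigenvalues}
2 \cos (j\pi/p), \qquad j = 1, 3, \ldots, p-2,
\end{equation}
which form a single Galois orbit.

Let $\cM$ be an indecomposable semisimple module category, and $Q$ the matrix of $X$ on $K(\cM)$. It has nonnegative integer entries. It is symmetric since $X$ is self-dual, and its graph is connected since $X$ generates $\cV$. Its eigenvalues are among those in (\ref{eq: eigenvalues}), and by rationality all of these occur. Thus $Q$ has norm $2\cos(\pi/p) < 2$, while $-2\cos(\pi/p)$ is not an eigenvalue.

A connected graph of norm less than $2$, with loops allowed, is a Dynkin diagram of type $A$, $D$ or $E$, or a tadpole $T_r$, the latter having norm $2\cos(\pi/(2r+1))$ \cite[1.4]{GHJ}. Dynkin diagrams are bipartite and so have symmetric spectrum. Hence the graph of $Q$ is $T_n$.

It follows that $K(\cM) \cong K(\cV)$ as $K(\cV)$-modules, by a bijection of simple objects. If $m$ corresponds to $\one$, the algebra (\ref{eq: internal end}) is $\one$, which is separable.
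\end{proof}

\subsection*{A category of rank three in characteristic three}
The even part of the $E_6$ subfactor is a unitary fusion category with simple objects $\one, g, X$ and fusion rules
\begin{equation}
\label{eq: rules}
g \ot g \cong \one, \qquad g \ot X \cong X \cong X \ot g, \qquad X \ot X \cong \one \oplus g \oplus 2X .
\end{equation}
The dimension of $X$ is $\delta = 1 + \sqrt{3}$. We reduce this category modulo $3$, in the sense of \cite{EG}. Let $\zeta$ be a primitive $24$th root of unity and
$$ R = \Z[\, \zeta,\ 1/2,\ \sqrt{\delta}\, ] \subset \mathbb{C}. $$
This ring is closed under complex conjugation and contains $\delta^{-1} = (\sqrt{3}-1)/2$.

Izumi realizes the category by endomorphisms of a Cuntz algebra; it is the case $G = \Z/2$ of \cite[Section 5]{I}, see also \cite{EvG}. Orthonormal bases of the intertwiner spaces, as well as the images of the generators under these endomorphisms, are polynomials in the generators and their adjoints. The coefficients are built by sums, products and complex conjugation from $\pm 1$, $2^{-1/2}$, $\delta^{-1/2}$ and numbers $a$, $c$, $b_0$, $b_1$ which satisfy
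$$ a^2 = -1, \quad c^{-3} = \frac{1+a}{\sqrt{2}}, \quad b_0 = -\frac{1}{\delta}, \quad |b_0|^2 + |b_1|^2 = 1 - \frac{1}{\delta}, \quad \overline{b_1} = a b_1 . $$
Since $\delta^2 = 2\delta + 2$, we find $|b_1|^2 = 1/2$. So $a$, $c$ and $\sqrt{2}\, b_1$ are powers of $\zeta$, and all coefficients lie in $R$. The entries of the associativity matrices are computed from these polynomials by the Cuntz relations, so they lie in $R$ too. These matrices are unitary, hence invertible over $R$.

As $R$ is integral over $\Z[1/2]$, there is a ring homomorphism $R \to k$ when $p = 3$. It sends $\sqrt{3}$ to $0$ and $\delta$ to $1$. Applying it to the associativity matrices, we obtain a semisimple monoidal category $\cW$ over $k$ with fusion rules (\ref{eq: rules}). The two zigzag composites for the normalized morphisms $\one \to X \ot X \to \one$ are equal to $\delta^{-1}$, which remains nonzero. Hence $\cW$ is rigid, and $|X|^2$ is the image of $\delta^2$.

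\begin{theorem}
\label{th-three}
For $p = 3$, the category $\cW$ is a Maschke category and is not separable.
\end{theorem}
\begin{proof}
We have $\dim \cW = 1 + 1 + 1 = 0$ in $k$.

Let $\cM$ be an indecomposable semisimple module category. The three complex characters of $K(\cW)$ send $(g,X)$ to $(1, 1 \pm \sqrt{3})$ and $(-1,0)$. The element $1 + g + X$ acts on $K(\cM)$ by a matrix of positive integers, with eigenvalues among $3 \pm \sqrt{3}$ and $0$. The first two occur equally often, so by the Perron--Frobenius theorem each occurs exactly once. Therefore $g$ has exactly two orbits on the simple objects of $\cM$. On the span of the two orbit sums, $X$ has trace $2$ and determinant $-2$.

By (\ref{eq: rules}), the multiplicity $[X \ot m : m']$ depends only on the orbits of $m$ and $m'$, and it is symmetric in them. Let $s$ and $t$ be the lengths of the orbits. Let $x$ and $z$ be the multiplicities within the first and the second orbit, and $y$ the multiplicity between them. Then
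$$ sx + tz = 2, \qquad st\,(xz - y^2) = -2 . $$
If $x$ and $z$ were both nonzero, we would have $s = t = x = z = 1$ and $y^2 = 3$. So there is a simple object $m$ with $[X \ot m : m] = 0$.

The semisimple algebra (\ref{eq: internal end}) attached to $m$ then lies in the subcategory spanned by $\one$ and $g$. This subcategory has dimension $2 \neq 0$, so the algebra is separable.
\end{proof}

We combine the two theorems with the results of Section~2.

\begin{cor}
\label{cor-answer}
In every odd characteristic there are Maschke categories which are not separable. Indeed, if $\cB$ is any separable fusion category, then $\cB \boxtimes \cV$ (for $p \geq 5$) and $\cB \boxtimes \cW$ (for $p = 3$) are of this kind.
\end{cor}
\begin{proof}
These products have dimension zero. They are Maschke categories by Lemma~\ref{lem-tower}(2) and Theorem~\ref{th-transfer}.
\end{proof}

\begin{example}
\begin{sl}
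Unlike separability, the Maschke condition does not pass to Deligne products. Since $\cV$ is symmetric, $\cV \boxtimes \cV$ is tensor equivalent to $\cV \boxtimes \cV^{\op}$. By Proposition~\ref{prop-env} it is not a Maschke category.
\end{sl}
\end{example}

\section{Braided categories are separable over their M\"uger centers}

Suppose now that $\cC$ has a braiding $c$. Recall that two objects \textit{centralize} each other if their double braiding is the identity. In any braided category, we write $\cJ'$ for the full subcategory of objects centralizing every object of $\cJ$. The \textit{M\"uger center} $\cE = \cC'$ is a symmetric fusion subcategory of $\cC$.

The Drinfeld center $\cZ(\cC)$ is a braided finite tensor category, though perhaps not semisimple. We will apply Shimizu's double centralizer theorem to it \cite[Theorem 1.1, Corollary 4.11]{S}: if $\cJ$ is a tensor subcategory, closed under subquotients, of a factorizable braided finite tensor category, then $\cJ'' = \cJ$. The category $\cZ(\cC)$ is factorizable by \cite[Proposition 8.6.3]{EGNO}. In characteristic zero, the description of the centralizer in the next proof is due to Davydov, Nikshych and Ostrik \cite{DNO}.

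\begin{lemma}
\label{lem-centralizer}
The objects $(N,\sigma)$ of $\cZ(\cC)$ such that $\sigma_E = c_{N,E}$ for all $E \in \cE$ form a semisimple tensor subcategory.
\end{lemma}
\begin{proof}
Each $X \in \cC$ gives two objects $X^+ = (X, c_{X,-})$ and $X^- = (X, c_{-,X}^{-1})$ of $\cZ(\cC)$. Consider the tensor functor
$$ \cC \boxtimes \cC \longrightarrow \cZ(\cC), \qquad X \boxtimes Y \longmapsto X^+ \ot Y^- . $$
Let $\cJ$ be its image, the tensor subcategory of all subquotients of its values. A surjective tensor functor between finite tensor categories sends projective objects to projective objects \cite[Theorem 6.1.16]{EGNO}. So $\one$ is projective in $\cJ$, and $\cJ$ is semisimple.

An object $(N,\sigma)$ centralizes $X^+$ if and only if $\sigma_X = c_{X,N}^{-1}$. It centralizes $X^-$ if and only if $\sigma_X = c_{N,X}$. Hence $\cJ'$ consists of the objects $E^+ = E^-$ with $E \in \cE$. By the same criterion, the category in the statement is $\cJ''$, which equals $\cJ$.
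\end{proof}

\begin{theorem}
\label{th-mueger}
A braided fusion category $\cC$ is a separable extension of its M\"uger center $\cE$.
\end{theorem}
\begin{proof}
Write $(L,\sigma) = \Ind_{\cE}^{\cC}(\one)$. By Lemma~\ref{lem-centralizer} it is enough to show that $\sigma_E = c_{L,E}$ for $E \in \cE$, since $\eps$ is then an epimorphism in a semisimple subcategory.

According to (\ref{eq: ind}), there is a jointly epimorphic dinatural family $j_X : X^* \ot X \to L$, for $X \in \cC$, such that
\begin{equation}
\label{eq: relation}
j_{E \ot X} = j_X \, (X^* \ot \ev_E \ot X) \qquad (E \in \cE).
\end{equation}
The action of $T_{\cC}$ on $L$ is determined by
\begin{equation}
\label{eq: action on L}
\rho_Y \, (Y^* \ot j_X \ot Y) = j_{X \ot Y} \qquad (Y \in \cC).
\end{equation}
We apply dinaturality to the isomorphism $c_{X,E} : X \ot E \to E \ot X$, whose dual is $c_{X^*,E^*}$. Together with (\ref{eq: relation}) this gives
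$$ j_{X \ot E} = j_X \, (X^* \ot \ev_E \ot X)\,(c_{X^*,E^*}^{-1} \ot c_{X,E}). $$
The naturality of $c_{X^*,-}$ with respect to $\ev_E$, together with the hexagon axiom, gives
$$ (X^* \ot \ev_E)(c_{X^*,E^*}^{-1} \ot E) = (\ev_E \ot X^*)(E^* \ot c_{X^*,E}). $$
Substituting this and using $c_{X^* \ot X, E} = (c_{X^*,E} \ot X)(X^* \ot c_{X,E})$, we compute
\begin{eqnarray*}
j_{X \ot E} & = & j_X \, (\ev_E \ot X^* \ot X)\,(E^* \ot c_{X^* \ot X, E}) \\
& = & (\ev_E \ot L)\,(E^* \ot c_{L,E})\,(E^* \ot j_X \ot E).
\end{eqnarray*}
Comparison with (\ref{eq: action on L}) shows that $\rho_E = (\ev_E \ot L)(E^* \ot c_{L,E})$. By (\ref{eq: action}) this means $\sigma_E = c_{L,E}$.
\end{proof}

\begin{cor}
\label{cor-mueger}
A braided fusion category is a Maschke category if and only if its M\"uger center is. It is separable if and only if its M\"uger center is.
\end{cor}
\begin{proof}
Both properties pass from $\cC$ to $\cE$, by Lemma~\ref{lem-sub} and Proposition~\ref{prop-env}. They pass from $\cE$ to $\cC$ by the theorem, together with Theorem~\ref{th-transfer} and Lemma~\ref{lem-tower}(1).
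\end{proof}

\section{The Maschke condition for symmetric and braided categories}

It remains to decide which symmetric fusion categories are Maschke categories. We use Ostrik's theorem that every symmetric fusion category over $k$ admits a symmetric tensor functor to $\Ver_p$ \cite[Theorem 1.5]{O}. Two standard properties of the target are needed first.

\begin{lemma}
\label{lem-etale}
A commutative separable algebra $A$ in $\Ver_p$ is a finite product of copies of $\one$.
\end{lemma}
\begin{proof}
For $i \geq 2$ the symmetric powers $S^r(L_i)$ vanish when $r$ is large \cite[Proposition 2.4]{EOV}. Let $W \subseteq A$ be the sum of the simple subobjects not isomorphic to $\one$. The symmetric algebra of a direct sum is the tensor product of the symmetric algebras, so $S^r(W) = 0$ for some $r$. By commutativity the multiplication $W^{\ot r} \to A$ factors through $S^r(W)$, and the ideal generated by $W$ is nilpotent. Since $A$ is semisimple, $W = 0$. Thus $A$ is an ordinary commutative separable $k$-algebra.
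\end{proof}

\begin{lemma}
\label{lem-auto}
For $p \geq 5$, every symmetric tensor autoequivalence of $\cV$ is isomorphic to the identity by a unique monoidal isomorphism.
\end{lemma}
\begin{proof}
Extend the autoequivalence by the identity of $\sVec$ to an autoequivalence $\Theta$ of $\Ver_p$. The dimensions of the $L_i$ are distinct, so there is an isomorphism $u : \Theta(L_2) \to L_2$. The space $\Hom(\one, L_2 \ot L_2)$ is one-dimensional. After rescaling $u$, we may therefore assume that $u \ot u$ respects the coevaluation of $L_2$, and then it respects the evaluation as well.

The morphisms between tensor powers of $L_2$ are spanned by Temperley--Lieb diagrams in these two maps, and every simple object is a summand of such a power. Hence the isomorphisms $u^{\ot r}$ extend to a monoidal isomorphism $\Theta \cong \id$, which we restrict to $\cV$.

A monoidal automorphism of $\id_{\cV}$ acts on $L_3$ by a nonzero scalar $\lambda$. Since $L_3$ is a summand of $L_3 \ot L_3$, we have $\lambda^2 = \lambda$. As $L_3$ generates $\cV$, the automorphism is trivial.
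\end{proof}

\begin{theorem}
\label{th-symmetric}
A symmetric fusion category $\cE$ is a Maschke category if and only if either $\cE$ is separable, or $p \geq 5$ and $\cE \simeq \cB \boxtimes \cV$ for a separable symmetric fusion category $\cB$.
\end{theorem}
\begin{proof}
($\Leftarrow$) Separable categories are Maschke categories, and Corollary~\ref{cor-answer} covers the second case.

($\Rightarrow$) By Ostrik's theorem there is a surjective symmetric tensor functor $F : \cE \to \cD$ onto a fusion subcategory of $\Ver_p$. Thus $\cD = \cS$, or $p \geq 5$ and $\cD = \cS \boxtimes \cV$. Here $\cS$ is $\Vect$ or $\sVec$, the latter only for odd $p$.

Let $I$ be the right adjoint of $F$. Then $A = I(\one)$ is a commutative algebra in $\cE$, and there is a symmetric tensor equivalence $\cE_A \simeq \cD$ under which $F$ becomes $- \ot A$ \cite[Section 6]{BN}. In particular $A$ is semisimple, so by hypothesis it is separable. Then $F(A)$ is separable too, and $F(A) \cong \one^n$ as algebras by Lemma~\ref{lem-etale}.

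Let $\cK$ be the fusion subcategory of objects $Y \in \cE$ with $F(Y) \in \Vect$. By Tannaka duality $\cK \simeq \Rep(G)$ for a finite group scheme $G$, with $F$ as the forgetful functor. We have seen that $A \in \cK$, and $\Hom(Y,A) = \Hom(F(Y),\one)$ for $Y \in \cK$. Hence $A$ is the algebra of functions on $G$. From $F(A) \cong \one^n$ we conclude that $G$ is an ordinary finite group of order $n$. Since $\Rep(G)$ is semisimple, $p$ does not divide $n$.

The category $\cE_A$ is now the de-equivariantization of $\cE$ by $\Rep(G)$. By Galois descent along $A$, the group $G$ acts on $\cD$ by symmetric tensor autoequivalences, and $\cE$ is the equivariantization $\cD^G$, with forgetful functor $F$ (cf.\ \cite[Section 5]{BN}). The action fixes each simple object of $\cD$ up to isomorphism, since these have distinct dimensions. So it restricts to $\cS$, and also to $\cV$ if this factor is present.

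Put $\cB = \cS^G$. For a simple object $Y$ of $\cB$, the isotypic components of $F(Y)$ are $G$-stable, so $F(Y)$ is purely even or purely odd. Thus the dimension of $Y$ is the image of the integer $\pm \FPdim Y$ in $k$, and
$$ \dim \cB = \FPdim(\cB) \cdot 1_k = n \, \FPdim(\cS) \cdot 1_k \neq 0 . $$
So $\cB$ is separable. If $\cD = \cS$, then $\cE = \cB$ and we are done.

Suppose $\cD = \cS \boxtimes \cV$. By Lemma~\ref{lem-auto} the action of $G$ on $\cV$ is isomorphic to the trivial action. Hence there is a symmetric tensor functor $s : \cV \to \cV^G \subseteq \cE$ with $Fs \cong \id$. For $Y, Y' \in \cB$ and $U, U' \in \cV$ we have
\begin{eqnarray*}
\Hom_{\cE}(Y \ot sU,\, Y' \ot sU') & = & \bigl( \Hom_{\cS}(FY,FY') \ot_k \Hom_{\cV}(U,U') \bigr)^G \\
& = & \Hom_{\cB}(Y,Y') \ot_k \Hom_{\cV}(U,U').
\end{eqnarray*}
So $Y \boxtimes U \mapsto Y \ot sU$ is a fully faithful symmetric tensor functor $\cB \boxtimes \cV \to \cE$. Both categories have Frobenius--Perron dimension $n \FPdim(\cD)$, whence it is an equivalence.
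\end{proof}

Together with Corollary~\ref{cor-mueger}, the theorem settles the braided case.

\begin{cor}
Let $\cC$ be a braided fusion category over $k$ with M\"uger center $\cE$. Every semisimple algebra in $\cC$ is separable if and only if one of the following two exclusive conditions holds:
\begin{enumerate}
\item $\dim \cC \neq 0$;
\item $p \geq 5$ and $\cE \simeq \cB \boxtimes \Ver_p^+$ for a symmetric fusion category $\cB$ with $\dim \cB \neq 0$.
\end{enumerate}
In particular, a braided Maschke category in characteristic $2$ or $3$ is separable.
\end{cor}

\begin{example}
\begin{sl}
The category $\cW$ of Theorem~\ref{th-three} is a Maschke category of dimension zero in characteristic $3$. By the corollary it admits no braiding. It also shows that the braiding cannot be omitted from the last statement of the corollary when $p = 3$.
\end{sl}
\end{example}

\end{document}
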